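\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\rb}{\bar\rho}
\newcommand{\Et}{\widetilde E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Vlasov--Poisson on $\R\times\T^d$]{Long time dynamics of the
Vlasov--Poisson system on $\R\times\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the repulsive Vlasov--Poisson system near vacuum when every space
direction but one is periodic. The data are small, compactly supported and of
finite regularity, with no symmetry. We show that the density decays like
$t^{-2}$, and that it equals $(2+o(1))t^{-2}$ along almost every particle
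trajectory, however small the data are. The transverse modes undergo Landau
damping, faster than any power of $t$ if the data are smooth. As a
consequence, the solution converges uniformly to a solution of a nonlinear
limit system: the one dimensional Vlasov--Poisson system with freely streaming
transverse variables.
\end{abstract}
\maketitle

\section{Introduction}

This paper describes the large time behavior of small solutions of
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_zf+E\cdot\nabla_vf=0,\qquad
E=\nabla\phi,\qquad \Delta\phi=\rho=\int f\,dv .
\end{equation}
Here $f\ge0$, the position is $z=(x,y)\in\R\times\T^d$ with $\T=\R/\mathbb Z$,
and the velocity is $v=(p,w)\in\R\times\R^d$. Writing
$\rb(t,x)=\int_{\T^d}\rho\,dy$, we normalize the field by
\[
E=\bar E\,e_1+\Et,\qquad
\bar E(t,x)=\frac12\int_\R\operatorname{sgn}(x-x')\,\rb(t,x')\,dx',\qquad
\Et=\nabla\Delta^{-1}(\rho-\rb).
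\]

We have two reasons to look at this geometry. It models the expansion of a
wide layer of charge, which is usually treated as a one dimensional problem,
and one would like to justify that reduction. It is also a setting where
dispersion and phase mixing act together, and where dispersion is too weak to
make the field a perturbation.

\subsection{Physical context}
A layer of particles with charges of one sign, such as a flat electron bunch,
expands under its own field. The planar model predicts that it becomes a
uniform slab whose thickness grows like $t^2$. A real layer is modulated in
the transverse directions, and periodic boundary conditions are the simplest
way to include this. Our first statement says that the modulations die out
when the layer is hot enough, whatever its total charge.

\begin{theorem}\label{thm0}
Let $d=2$ and let $h\ge0$ be smooth and compactly supported. If $\lambda$ is
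large enough, the solution of \eqref{VP} with datum
$\lambda^{-3}h(z,v/\lambda)$ satisfies
\[
\|\rho(t)\|_{L^\infty}=O(t^{-2}),\qquad
\|\rho(t)-\rb(t)\|_{L^\infty}=O(t^{-k})\quad\text{for every }k .
\]
Moreover $t^2\rho\to2$ along every characteristic on which $f>0$.
\end{theorem}

\subsection{Mathematical framework and results}
On $\R^3$, small solutions decay at the free rate $t^{-3}$ by the work of
Bardos and Degond \cite{BD}. They scatter after a logarithmic correction of
the trajectories \cite{CK,IPWW,Pa}. On a torus there is no dispersion, and
decay of the field near a stable homogeneous state comes from phase mixing.
This was proved for analytic and Gevrey data in \cite{MV,BMM1}, and plasma
echoes obstruct a direct extension to Sobolev data \cite{Be}. Finite
regularity is enough for screened interactions on the whole space
\cite{BMM2,HNR}.

On the line the field does not decay. The convergence of rescaled solutions
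to a uniform slab goes back to Batt, Kunze and Rein \cite{BKR}; see also
\cite{DR,GPS}. These results concern solutions of \eqref{VP} that do not
depend on $y$. We are not aware of an earlier description of the asymptotics
when they do. For the cubic Schr\"odinger equation on $\R\times\T^d$, small
solutions are known to follow a nonlinear limit system \cite{HPTV}. In our
problem this role is played by
\begin{equation}\label{LS}
\partial_tg+v\cdot\nabla_zg+\bar E[g]\,\partial_pg=0 ,
\end{equation}
where $\bar E[g]$ is the averaged field generated by $g$. The marginal
$\int g\,dy\,dw$ solves the Vlasov--Poisson system on the line, and $(y,w)$
stream freely.

\begin{theorem}\label{thm1}
Let $d\ge1$. There is $N_0(d)$ with the following property. Let $N\ge N_0$ and
let $h\ge0$ be compactly supported and of class $C^{N+1}$. If $\eps>0$ is small
enough, the solution of \eqref{VP} with datum $f_0=\eps h$ is global, and for
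$t\ge1$
\begin{gather}
\|\rb(t)\|_{L^\infty}\le\min\Big(\frac{C\eps}{t},\frac{2+C\sqrt\eps}{t^2}\Big),
\qquad \|\partial_x\rb(t)\|_{L^\infty}\le C\sqrt\eps\,t^{-5/2},\label{dec1}\\
\|\rho(t)-\rb(t)\|_{L^\infty}+\|\Et(t)\|_{C^2}\le C\sqrt\eps\,t^{-2-N/2}.
\label{dec2}
\end{gather}
If $h$ is smooth then, for the same $\eps$, the left side of \eqref{dec2} is
$O(t^{-k})$ for every $k$.
\end{theorem}

The second result describes the dynamics. Characteristics are denoted by
$(X,Y,P,W)(t)$, with $Y$ lifted to $\R^d$, and $M=\iint f_0$.

\begin{theorem}\label{thm2}
The solutions of Theorem \ref{thm1} have the following properties as
$t\to+\infty$.
\begin{enumerate}
\item Every characteristic issued from the support of $f_0$ satisfies
\[
X(t)=\tfrac12at^2+bt+O(\log t),\qquad Y(t)=Y_\infty+tW_\infty+O(t^{-N/2})
\]
for some constants $a,b,Y_\infty,W_\infty$. The image of $f_0\,dz\,dv$ under
$a$ is Lebesgue measure on $[-M/2,M/2]$.
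\item On every characteristic where $f>0$ one has $t^2\rho(t,X(t),Y(t))\to2$.
\item There is a weak solution $g$ of \eqref{LS}, with bounded and compactly
supported datum, such that
$\|f(t)-g(t)\|_{L^\infty_{z,v}}=O(t^{3-N/2})$.
\end{enumerate}
\end{theorem}

By (2), the rate $t^{-2}$ is sharp. We have not optimized $N_0$ or the
exponent in \eqref{dec2}. General large data are not covered, and the
repulsive sign is essential.

\subsection{Ideas of the proof and comments}
For $t\gg1/\eps$ the density has forgotten the size of the data. Hence
$\int t\|\nabla E\|_{L^\infty}dt$ diverges logarithmically, with a coefficient
that is not small. Nearby trajectories separate like $t^2$, whereas phase
mixing gains only one power of $t$ per derivative. We deal with this in two
steps.

\emph{Low derivatives.} By convexity, particles that have the same abscissa at
time $t$ had abscissas at bounded distance at all earlier times. They therefore
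move almost as a single cold fluid, for which the equations can be integrated.
This gives $\rb\lesssim t^{-2}$. It also gives an inequality for
$t^{5/2}\partial_x\rb$ whose linear part has norm at most $5/6$.

\emph{High derivatives.} As in \cite{BD}, we write $\rho(t,z)$ as an integral
over initial positions. Moving the endpoint $z$ of a trajectory moves its
position at time $\sigma$ by a factor of about $\sigma/t$ at most. The field
thus enters the estimate of $s$ derivatives with a coefficient $O(1/s)$, which
is small for large $s$ although the field is not. The principle that expansion
helps high derivatives most is familiar from Grassin's work on gases \cite{Gr}.
We find that $\rho$ is smooth at the scale $\sqrt t$. Since it is periodic in
$y$, it is then nearly independent of $y$.

\subsection{Plan of the paper}
Section \ref{s2} sets up a bootstrap and proves two convexity lemmas. The
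bounds on $\rb$ are improved in Section \ref{s3}, and those on high derivatives
in Section \ref{s4}. The theorems are proved in Section \ref{s5}.

\section{Notations and preliminary estimates}\label{s2}

\subsection{Notations}
We take $N\ge30$ and set
\[
n=d+1,\qquad s=N+\tfrac12,\qquad \eta=\eps^{1/2},\qquad
\delta=\eps^{1/4},\qquad \br t=\max(1,t).
\]
We fix $R$ such that $|x|,|v|\le R$ on the support of $h$. Constants denoted by
$C_d$ depend only on $d$. Other constants may depend on $d,N,h$, and $\eps$ is
small in terms of all of them. Since $h\ge0$, Glaeser's inequality \cite{Gl}
gives
\begin{equation}\label{gl}
|\nabla h|^2\le2\|\nabla^2h\|_{L^\infty}\,h .
\end{equation}

Functions on $\R\times\T^d$ are viewed as periodic functions on $\R^n$. For an
integer $j\ge0$ we put
\[
[u]_j=\sup_{|e|=1}\|\partial_e^ju\|_{L^\infty},\qquad
[u]_{j+\frac12}=\sup_{|e|=1}\,\sup_{z\ne z'}
\frac{|\partial_e^ju(z)-\partial_e^ju(z')|}{|z-z'|^{1/2}} .
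\]
These seminorms control mixed derivatives by polarization, and they obey the
usual interpolation inequalities. Their orders always lie in
$\frac12\mathbb Z$.

\subsection{The bootstrap assumptions}
The classical local theory (see \cite{Re}) applies on $\R\times\T^d$ with the
same proofs. It gives a unique $C^{N+1}$ solution, which can be continued as
long as its velocity support stays bounded. For small $\eps$ it exists on
$[0,1]$, where $\|f(t)\|_{C^{N+1}}\lesssim\eps$. Until the end of
Section \ref{s4} we assume that on some interval $[0,T]$
\begin{equation}\label{B}
\|\rb(t)\|_{L^\infty}\le3\br t^{-2},\quad
\|\partial_x\rb(t)\|_{L^\infty}\le A\eta\br t^{-5/2},\quad
[\rho(t)]_s\le\eta\br t^{-2-s/2}.
\end{equation}
The constant $A$ depends only on $h$ and is chosen in Section \ref{s3}.

\begin{lemma}\label{field}
On $[0,T]$ we have
\begin{gather}
\|\rho-\rb\|_{C^2}+\|\Et\|_{C^2}\lesssim\eta\br t^{-2-s/2},\label{Et}\\
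\rho,\ |\nabla E|\le4\br t^{-2},\qquad
\nabla E\ge-C\eta\br t^{-10}\operatorname{Id},\label{E0}\\
[\nabla E]_{1/2}\lesssim\delta\br t^{-9/4},\qquad
[\nabla E]_a\lesssim\eta\br t^{-2-a/2}\quad(1\le a\le s),\label{Ea}\\
[\nabla E]_s\le C_d\,\eta\br t^{-2-s/2}.\label{Es}
\end{gather}
\end{lemma}

\begin{proof}
Every derivative of $\rho-\rb$ has mean zero in $y$. Repeated use of the
Poincar\'e inequality gives $\|\rho-\rb\|_{C^2}\lesssim[\rho]_s$. On functions
of mean zero in $y$, the operator $\nabla\Delta^{-1}$ is convolution with an
integrable kernel, which is $O(|z|^{-d})$ at the origin and decays
exponentially. This proves \eqref{Et}.

Since $\nabla E=\rb\,e_1\otimes e_1+\nabla\Et$, we obtain \eqref{E0} and the
case $a=1$ of \eqref{Ea}. The Schauder estimate
$[\nabla^2\psi]_{1/2}\le C_d[\Delta\psi]_{1/2}$ holds on $\R^n$ whenever its
left side is finite \cite{Si}. For $\psi=\partial_e^N\phi$ it gives \eqref{Es}.
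The remaining cases of \eqref{Ea} follow by interpolation.
\end{proof}

\subsection{Two convexity lemmas}

\begin{lemma}\label{conv}
Let two characteristics satisfy $|X(0)|,|X'(0)|\le R$ and $X(t)=X'(t)$ for some
$1\le t\le T$. Then
\[
\sup_{[0,t]}|X-X'|\lesssim1,\qquad |P(t)-P'(t)|\lesssim t^{-1}.
\]
\end{lemma}

\begin{proof}
The field $\bar E$ is nondecreasing in $x$. Hence $u=|X-X'|$ satisfies
$\ddot u\ge-2\|\Et\|_{L^\infty}$ in the sense of distributions, and
\[
u(\sigma)+2\int_\sigma^t(\tau-\sigma)\|\Et(\tau)\|_{L^\infty}d\tau
\]
is convex. This function is $O(1)$ at $\sigma=0$. At $\sigma=t$ it vanishes and
has left derivative $-|P(t)-P'(t)|$. Both claims follow.
\end{proof}

\begin{lemma}\label{green}
Let $H(\sigma)$ be a continuous family of symmetric $n\times n$ matrices on
$[0,t]$, with $H\ge-C\eta\br\sigma^{-10}\operatorname{Id}$.
\begin{enumerate}
\item If $\ddot\xi=H\xi$ and $\xi(0)=0$, then
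$|\xi(\sigma)|\le\big(\sigma+C\eta\min(\sigma,1)\big)|\xi(t)|/t$.
\item The Green matrix of $-\partial_\sigma^2+H$ with Dirichlet conditions
satisfies $|\mathcal G(\sigma,\tau)|\le2\min(\sigma,\tau)$.
\item Let $\ddot{\mathcal J}=H\mathcal J$, $\mathcal J(0)=0$,
$\dot{\mathcal J}(0)=\operatorname{Id}$, and put
$\ell(H)=-\log\det\mathcal J(t)$. Then for $k\ge1$
\[
\big|\ell^{(k)}(H)[H_1,\dots,H_k]\big|\le
n\,2^k(k-1)!\prod_{i=1}^k\int_0^t\sigma|H_i(\sigma)|\,d\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=C\eta\br\sigma^{-10}$. If $-\ddot\xi+H\xi=S$, then
$-\partial_\sigma^2|\xi|\le\kappa|\xi|+|S|$. When $\xi(0)=0$ this gives
\begin{equation}\label{kato}
|\xi(\sigma)|\le\frac\sigma t|\xi(t)|
+\int_0^t\min(\sigma,\tau)\big(\kappa|\xi|+|S|\big)(\tau)\,d\tau .
\end{equation}
Take $S=0$. Since $\int\tau\kappa\le\frac12$, we first get
$\sup|\xi(\sigma)|/\sigma\le2|\xi(t)|/t$. Inserting this in \eqref{kato} gives
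(1). In particular $\mathcal J$ is invertible at positive times and
$\mathcal G$ exists. For (2), let $S$ be a unit point source at $\tau_0$, and
absorb the term in $\kappa$ by means of
$\min(\sigma,\tau)\min(\tau,\tau_0)\le\tau\min(\sigma,\tau_0)$.

For (3), let $\mathcal R(\cdot,\tau)$ be the matrix solution that vanishes at
$\tau$ with derivative $\operatorname{Id}$. Variation of constants shows that
$\mathcal G(\sigma,\sigma)=\mathcal J(\sigma)\mathcal J(t)^{-1}
\mathcal R(t,\sigma)$, and that the derivative of $\mathcal J(t)$ in the
direction $H_1$ is $\int\mathcal R(t,\sigma)H_1\mathcal J\,d\sigma$. Therefore
\[
\ell'(H)[H_1]=-\int_0^t\operatorname{tr}
\big(\mathcal G(\sigma,\sigma)H_1(\sigma)\big)\,d\sigma ,
\]
which is the differentiated form of the Gelfand--Yaglom formula \cite{GY}.
The derivative of the operator $\mathcal G$ in the direction $H_i$ is
$-\mathcal GH_i\mathcal G$. So $\ell^{(k)}$ is, up to sign, a sum of $(k-1)!$
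traces of cyclic products of the operators $\mathcal GH_i$. Each of them is
estimated by (2).
\end{proof}

\section{The longitudinal dynamics}\label{s3}

In this section we improve the first two bounds in \eqref{B}.

\begin{proposition}\label{low}
If $A$ is large and $\eps$ is small, then for $1\le t\le T$
\[
\|\rb(t)\|_{L^\infty}\le\min\Big(\frac{C\eps}t,\frac{2+C\eta}{t^2}\Big),\qquad
\|\partial_x\rb(t)\|_{L^\infty}\le\frac{11}{12}A\eta\,t^{-5/2}.
\]
\end{proposition}

\subsection{Variations of the characteristics}
We label characteristics by their initial values $(z_0,p,w)$, write $Z=(X,Y)$,
and set
\[
J=\partial_pX,\qquad K=\partial_p^2X,\qquad r(t)=\rb(t,X(t)).
\]
By \eqref{E0} and comparison with $t^3$, the differential of the flow is
$O(\br t^3)$. In particular $|\partial_pZ|\lesssim t\br t^2$. Comparison with
$t^6$ then gives $|\partial_p^2Z|\lesssim t^2\br t^4$. Using \eqref{Et} and
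$N\ge30$, we find
\begin{equation}\label{JK}
\ddot J=rJ+\mathcal E_1,\qquad
\ddot K=rK+(\partial_x\rb)J^2+\mathcal E_2,\qquad
|\mathcal E_1|+|\mathcal E_2|\lesssim\eta\,t\br t^{-11},
\end{equation}
with $J(0)=K(0)=\dot K(0)=0$ and $\dot J(0)=1$.

\begin{lemma}\label{var}
Along every characteristic, $\dot J\ge\frac12$ and
$J(\sigma)\lesssim(\sigma/\tau)J(\tau)$ for $\sigma\le\tau$. For $1\le t\le T$,
\begin{gather}
\frac{|K(t)|}{J(t)}\le A\eta\int_0^t\frac1{J(\tau)^2}
\int_0^\tau\sigma^{-5/2}J(\sigma)^3\,d\sigma\,d\tau+C\eta,\label{K1}\\
|K(t)|\lesssim\eta\,t^{-1/2}J(t)^2.\label{K2}
\end{gather}
For two characteristics as in Lemma \ref{conv} and $0<\tau\le t$,
\begin{equation}\label{dist}
\Big|\frac{\dot J}{J}-\frac{\dot J'}{J'}\Big|(\tau)\lesssim\eta\br\tau^{-3/2},
\qquad \frac{J(\tau)}{J'(\tau)}=1+O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
As long as $J\ge0$, \eqref{JK} gives $\dot J\ge1-C\eta$. Hence this holds at
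all times. Moreover $J$ differs by $O(\eta t)$ from the convex function
$t+\int_0^t(t-\sigma)rJ\,d\sigma\ge t$. This proves
$J(\sigma)\lesssim(\sigma/\tau)J(\tau)$.

Next, we have
\[
\frac d{dt}\Big(J^2\frac d{dt}\frac KJ\Big)
=(\partial_x\rb)J^3+\mathcal E_2J-\mathcal E_1K .
\]
The integral over $[0,\tau]$ of the last two terms is $O(\eta\min(\tau^2,1))$,
and \eqref{K1} follows. Inserting $J(\sigma)\lesssim(\sigma/\tau)J(\tau)$ and
$J(\tau)\lesssim(\tau/t)J(t)$ gives \eqref{K2}.

Finally,
\[
\frac d{dt}(\dot JJ'-J\dot J')=(r-r')JJ'+\mathcal E_1J'-\mathcal E_1'J .
\]
By Lemma \ref{conv} and \eqref{B}, $|r-r'|\lesssim\eta\br\sigma^{-5/2}$ on
$[0,t]$. We integrate over $[0,\tau]$ and divide by $JJ'(\tau)$. The result is
bounded by
\[
C\eta\,\tau^{-2}\int_0^\tau\sigma^2\br\sigma^{-5/2}d\sigma
\lesssim\eta\br\tau^{-3/2}.
\]
A second integration completes \eqref{dist}, because $J/J'\to1$ as $\tau\to0$.
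\end{proof}

\subsection{The density along a characteristic}
For fixed $t>0$ and $(z_0,w)$, the map $p\mapsto X(t)$ is an increasing
diffeomorphism of $\R$. Hence
\begin{equation}\label{rb}
\rb(t,x)=\eps\int\frac hJ\,dz_0\,dw,\qquad
\partial_x\rb(t,x)=\eps\int\Big(\frac{\partial_ph}{J^2}-\frac{hK}{J^3}\Big)
dz_0\,dw ,
\end{equation}
where $p=p(t,x,z_0,w)$ is determined by $X(t)=x$.

Fix a reference characteristic, marked with a star, such that $|X_*(0)|\le R$.
Every point $(t,x)$ lies on such a characteristic. We put $m=r_*J_*$. For a
single cold fluid, $m$ would be constant.

\begin{lemma}\label{fluid}
For $1\le t\le T$ we have $m(t)\lesssim\eps$ and
\begin{equation}\label{mdot}
|\dot m(t)|\lesssim\eta\big(t^{-3/2}m(t)+t^{-5/2}\big).
\end{equation}
Moreover, for $0\le\tau\le t$,
\begin{equation}\label{Jstar}
J_*(\tau)=\big(1+O(\eta)\big)\big(\tau+\tfrac12m(t)\tau^2\big).
\end{equation}
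\end{lemma}

\begin{proof}
Take $x=X_*(t)$ in \eqref{rb}. Lemma \ref{conv} and \eqref{dist} apply to every
characteristic that contributes to the integrals. In particular
\begin{equation}\label{mh}
m(t)=\big(1+O(\eta)\big)\,\eps\int h\,dz_0\,dw\lesssim\eps .
\end{equation}
By \eqref{gl} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Q}
Q:=\eps\int\frac{|\partial_ph|}{J^2}\,dz_0\,dw
\le C_1\eta\,r_*^{1/2}J_*^{-3/2},
\end{equation}
where $C_1$ depends only on $h$.

Along $x=X_*(t)$ we have $\dot p=(P_*-P)/J$. Differentiating the first formula
in \eqref{rb} therefore gives
\[
\dot r_*=\eps\int\Big[(P_*-P)\Big(\frac{\partial_ph}{J^2}-\frac{hK}{J^3}\Big)
-\frac hJ\,\frac{\dot J}J\Big]dz_0\,dw .
\]
We use $|P_*-P|\lesssim1/t$, together with \eqref{K2} and \eqref{dist}, to get
\[
\dot r_*=-\frac{\dot J_*}{J_*}\,r_*+O\big(t^{-1}Q+\eta t^{-3/2}r_*\big).
\]
Thus $|\dot m|\lesssim\eta t^{-2}\sqrt m+\eta t^{-3/2}m$, which implies
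\eqref{mdot}.

By Gronwall's lemma,
$|m(\sigma)-m(t)|\lesssim\eta\,(m(t)+\br\sigma^{-3/2})$ for $1\le\sigma\le t$.
The same bound holds for $\sigma\le1$, since both terms are then $O(\eps)$.
Integrating $\ddot J_*=m+\mathcal E_1$ twice gives \eqref{Jstar}.
\end{proof}

\subsection{Proof of Proposition \ref{low}}
Set $\mu=m(t)/2$, $\beta=\mu t$ and $j(\tau)=1+\mu\tau$. By \eqref{Jstar},
\begin{equation}\label{rstar}
r_*(t)=\big(1+O(\eta)\big)\frac{2\beta}{t^2(1+\beta)} .
\end{equation}
Since $\beta\lesssim\eps t$, this is the first claim. It also shows that
$r_*\lesssim\eta t^{-3/2}$.

We turn to $\partial_x\rb$. From \eqref{Q}, $r_*\le3t^{-2}$ and $J_*\ge t/2$,
we get $Q\le5C_1\eta t^{-5/2}$. Every characteristic that contributes to
\eqref{rb} has $J(\tau)=(1+O(\eta))\,\tau j(\tau)$ on $[0,t]$. We also have
\[
\int_0^t\frac1{\tau^2j(\tau)^2}\int_0^\tau\sigma^{1/2}j(\sigma)^3d\sigma\,d\tau
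\le\int_0^t\frac1{\tau^2}\int_0^\tau\sigma^{1/2}j(\sigma)\,d\sigma\,d\tau
=\frac4{15}(5+\beta)\,t^{1/2}.
\]
Hence \eqref{K1} and \eqref{rstar} give
\[
\eps\int\frac{h|K|}{J^3}\,dz_0\,dw\le
(1+C\eta)\,\frac{8\beta(5+\beta)}{15(1+\beta)^2}\,A\eta\,t^{-5/2}
+C\eta\,\frac{r_*}{t}.
\]
The fraction is largest at $\beta=5/3$, where it equals $5/6$. The last term is
$O(\eta^2t^{-5/2})$. We choose $A=120C_1$ and conclude that
\[
|\partial_x\rb|\le\Big(\frac56+\frac1{24}+C\eta\Big)A\eta\,t^{-5/2}
\le\frac{11}{12}A\eta\,t^{-5/2}. \qed
\]

\section{Estimates of high derivatives}\label{s4}

We now improve the last bound in \eqref{B}.

\begin{proposition}\label{high}
For $1\le t\le T$,
\[
[\rho(t)]_s\le\Big(\frac{C_d}{s}+C\delta\Big)\eta\,t^{-2-s/2}.
\]
\end{proposition}

\subsection{Trajectories with prescribed endpoints}
We work on $\R^n$ and fix $t$ and an initial position $z_0$. By \eqref{E0} and
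Lemma \ref{green}(1), the map from the initial velocity to $Z(t)$ has an
invertible differential, whose inverse has norm at most $2/t$. By Hadamard's
theorem this map is a diffeomorphism.

Let $\gamma(\sigma,z)$ be the trajectory with $\gamma(0)=z_0$ and
$\gamma(t)=z$. Set
\[
V(z)=\dot\gamma(0,z),\qquad H(\sigma,z)=\nabla E(\sigma,\gamma(\sigma,z)),\qquad
L(z)=\ell(H(\cdot,z))=\log\det\nabla V(z).
\]
Then
\begin{equation}\label{rep}
\rho(t,z)=\eps\int_{\R^n}h(z_0,V(z))\,e^{L(z)}\,dz_0 .
\end{equation}
All seminorms below are taken in $z$, and all bounds are uniform in $z_0$. When
using \eqref{Ea} and \eqref{Es}, we replace $\br\sigma$ by the smaller quantity
$\sigma$.

\begin{lemma}\label{gam}
For $0\le\sigma\le t$ and $\frac32\le a\le s$,
\[
[\gamma(\sigma)]_1\le\frac{\sigma+C\eta\min(\sigma,1)}t,\qquad
[\gamma(\sigma)]_a\lesssim\delta\,\sigma\,t^{-(a+1)/2}.
\]
Consequently $[V]_1\lesssim t^{-1}$ and $[V]_a\lesssim\delta\,t^{-(a+1)/2}$.
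\end{lemma}

\begin{proof}
The first bound is Lemma \ref{green}(1). For the second we argue by induction
on $a$. The function $\xi=\partial_e^j\gamma$ solves $\ddot\xi-H\xi=S$, where
$S$ is a linear combination of terms
\[
(\nabla^kE)(\sigma,\gamma)\big[\partial_e^{j_1}\gamma,\dots,
\partial_e^{j_k}\gamma\big],\qquad k\ge2,\quad j_i\ge1,\quad\sum j_i=j .
\]
Such a term is bounded by
\[
C\eta\,\sigma^{-2-(k-1)/2}\,\sigma^kt^{-(j+k)/2}
=C\eta\,\sigma^{(k-3)/2}t^{-(j+k)/2}.
\]
Hence $\int_0^t|S|\lesssim\eta t^{-(j+1)/2}$. For $j\ge2$, $\xi$ vanishes at
both ends, and Lemma \ref{green}(2) settles the case $a=j$.

Let now $a=j+\frac12$ with $j\ge1$. The difference $\xi(z)-\xi(z')$ vanishes at
both ends. It solves the equation with matrix $H(z)$ and source
\[
S(z)-S(z')+\big(H(z)-H(z')\big)\xi(z').
\]
We divide by $|z-z'|^{1/2}$. In the terms of $S$, an increment of $\nabla^kE$
multiplies the previous bound by $C\sigma^{-1/4}(\sigma/t)^{1/2}\le Ct^{-1/4}$.
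An increment of another factor multiplies it by $Ct^{-1/4}$, by the induction
hypothesis. The last term of the source is bounded by
\[
C\delta\,\sigma^{-9/4}(\sigma/t)^{1/2}\,\sigma t^{-(j+1)/2}.
\]
The integral of the source is therefore $O(\delta t^{-(a+1)/2})$, and we
conclude as before. The bounds on $V$ follow on dividing by $\sigma$ and
letting $\sigma\to0$.
\end{proof}

\begin{lemma}\label{Lest}
We have $[L]_a\lesssim\eta t^{-a/2}$ for $1\le a\le s$, and
\[
[L]_s\le\Big(\frac{C_d}s+C\delta\Big)\eta\,t^{-s/2}.
\]
\end{lemma}

\begin{proof}
Put $\mathcal H_a=\int_0^t\sigma[H(\sigma)]_a\,d\sigma$. From \eqref{Ea} we get
$\mathcal H_{1/2}\lesssim\delta t^{-1/4}$. For $j\ge1$, $\partial_e^jH$ is a
linear combination of terms
\[
(\nabla^k\nabla E)(\sigma,\gamma)\big[\partial_e^{j_1}\gamma,\dots,
\partial_e^{j_k}\gamma\big],\qquad 1\le k\le j,\quad j_i\ge1,\quad\sum j_i=j .
\]
Each is $O(\eta\,\sigma^{k/2-2}t^{-(j+k)/2})$. As in the previous proof, an
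increment costs a further factor $t^{-1/4}$. Thus
$\mathcal H_a\lesssim\eta t^{-a/2}$ for $1\le a\le s$.

For $a=s$, every contribution but one contains a seminorm of $\gamma$ of order
larger than $1$, and so gains a factor $\delta$. The exception is the term
$k=N$, which has coefficient one, with the increment falling on
$\nabla^N\nabla E$. We may assume that $(1+C\eta)^s\le2$. By \eqref{Es}, this
term contributes at most
\begin{equation}\label{top}
\int_0^t\sigma\,[\nabla E(\sigma)]_s\,[\gamma(\sigma)]_1^s\,d\sigma
\le2C_d\,\eta\,t^{-s}\int_0^t\sigma^{s/2-1}d\sigma
=\frac{4C_d}{s}\,\eta\,t^{-s/2}.
\end{equation}

We now apply the chain rule to $L=\ell(H)$, using Lemma \ref{green}(3). The
hypothesis of that lemma is convex in $H$, so increments of $\ell^{(k)}$ are
controlled by $\ell^{(k+1)}$. It follows that $[L]_a$ is at most
$2n\mathcal H_a$, plus a combination of products
$\mathcal H_{a_1}\cdots\mathcal H_{a_k}$ with $k\ge2$ and $\sum a_i=a$, in
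which at most one $a_i$ equals $\frac12$. These products are
$O(\eta\delta t^{-a/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{high}}
For $0\le k\le N+1$ let
\[
\omega_k(z)=e^{L(z)}(\nabla_v^kh)(z_0,V(z)),\qquad
I_k=\sup_z\,\eps\int|\omega_k(z)|\,dz_0 .
\]
We have $e^L\lesssim t^{-d-1}$. Transverse velocities change by $O(\eta)$ along
trajectories. So, for fixed $z$, the set of $z_0$ with
$(z_0,V)\in\operatorname{supp}h$ has measure $O(t^d)$, and $I_k\lesssim\eps/t$.
Moreover $I_0=\|\rho(t)\|_{L^\infty}\le4t^{-2}$. By \eqref{gl} and the
Cauchy--Schwarz inequality, $I_1\lesssim(I_0\eps/t)^{1/2}$. In summary,
\begin{equation}\label{Ik}
I_k\lesssim c_k\,t^{k/2-2},\qquad c_0=1,\quad c_1=\eta,\quad
c_k=\eta^2\ \ (k\ge2).
\end{equation}
Since $|\nabla\omega_k|\lesssim\eta t^{-1/2}|\omega_k|+t^{-1}|\omega_{k+1}|$,
we also have, for $k\le N$,
\[
\eps\int|\nabla\omega_k|\,dz_0\lesssim(\eta c_k+c_{k+1})\,t^{k/2-5/2}.
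\]
Taking the geometric mean with \eqref{Ik}, we obtain
\begin{equation}\label{om}
\eps\int\frac{|\omega_k(z)-\omega_k(z')|}{|z-z'|^{1/2}}\,dz_0\lesssim
t^{k/2-9/4}\times\begin{cases}\delta,&k=0,\\ \eta\delta,&k\ge1.\end{cases}
\end{equation}

Apply $\partial_e^N$ to the integrand of \eqref{rep}. We get
$\omega_0\,\partial_e^NL$, plus a combination of terms $\omega_k\Pi$. Here
$\Pi$ is a product of $k$ derivatives of $V$ and of some derivatives of $L$, of
total order $N$. If $k=0$, it contains at least two derivatives of $L$. If
$k=1$, it contains a derivative of $L$, or a derivative of $V$ of order at
least two. Lemmas \ref{gam} and \ref{Lest} therefore give
\[
\|\Pi\|_{L^\infty}+t^{1/4}[\Pi]_{1/2}\lesssim t^{-(N+k)/2}\times
\begin{cases}\eta^2,&k=0,\\ \delta,&k=1,\\ 1,&k\ge2.\end{cases}
\]
By \eqref{Ik} and \eqref{om}, each of these terms contributes
$O(\eta\delta t^{-2-s/2})$ to $[\rho(t)]_s$. The term $\omega_0\,\partial_e^NL$
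contributes at most
\[
4t^{-2}[L]_s+C\delta t^{-9/4}[L]_N ,
\]
and Lemma \ref{Lest} completes the proof. \qed

\section{Proof of the main results}\label{s5}

\subsection{Global existence and decay}
\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $N_0\ge30$ so that the constant of Proposition \ref{high} satisfies
$C_d/N_0\le\frac14$. For small $\eps$, the bounds \eqref{B} hold strictly on
$[0,1]$. If they hold on $[0,T]$, Propositions \ref{low} and \ref{high} improve
them on $[1,T]$. They also bound $E$, and hence the velocity support on finite
time intervals. By continuity the solution is global and \eqref{B} holds for
all $t\ge0$. Now \eqref{dec1} is Proposition \ref{low}, and \eqref{dec2}
follows from \eqref{Et}.

Let $h$ be smooth, and keep $\eps$ fixed. We show that if
$[\rho]_q\lesssim\br t^{-2-q/2}$ for some $q\in s+\mathbb N_0$, then the same
holds for $q+1$. Constants may now depend on $q$ and on the solution. Set
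\[
\Theta=\sup_{t\le T}\br t^{2+(q+1)/2}[\rho(t)]_{q+1}<\infty,
\]
and repeat Section \ref{s4} with $q+1$ in place of $s$.

Apart from the term \eqref{top}, no contribution involves $[\nabla E]_{q+1}$.
Each involves $[\nabla E]_{q+1/2}$ at most once, because its total order is
$q+1$. By interpolation, these contributions add up to at most
$C(1+\Theta^{1/2})\,t^{-2-(q+1)/2}$.

In \eqref{top} we split the integral at $\sigma=q+1$. For smaller $\sigma$,
$[\nabla E(\sigma)]_{q+1}$ is bounded independently of $T$, and this part of
the integral is $O(t^{-q-1})$. For larger $\sigma$, Lemma \ref{gam} gives
$[\gamma(\sigma)]_1^{q+1}\le2(\sigma/t)^{q+1}$, so the computation is
unchanged, with $\Theta$ in place of $\eta$. Altogether
$\Theta\le\Theta/4+C(1+\Theta^{1/2})$, and $\Theta$ is bounded uniformly in
$T$. The proof of \eqref{Et} then gives the last assertion.
\end{proof}

\subsection{Asymptotics of the characteristics}
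\begin{proof}[Proof of Theorem \ref{thm2}, parts (1) and (2)]
The expansion of $Y$ follows by integrating \eqref{dec2} twice. For $X$, we
compute
\[
\frac d{dt}\bar E(t,X(t))=\int\big(P(t)-p\big)f(t,X(t),y,p,w)\,dy\,dv
=O(t^{-3}),
\]
by Lemma \ref{conv} and \eqref{dec1}. Thus $\ddot X=a+O(t^{-2})$ with
$a=\lim\bar E(t,X(t))$, which gives the expansion. The function $\bar E+M/2$ is
the distribution function of $\rb$. So, at each time, $\bar E(t,X(t))$ pushes
$f_0\,dz\,dv$ forward to Lebesgue measure on $[-M/2,M/2]$. This property passes
to the limit.

For (2), take the given characteristic as the reference one. By \eqref{mdot},
$m(t)$ has a limit $m_\infty$. If $m_\infty>0$, then
$\ddot J_*=m+\mathcal E_1$ gives $J_*\sim m_\infty t^2/2$. Hence $t^2r_*\to2$,
and we conclude by \eqref{dec2}. It remains to show that $m_\infty>0$.

Choose $\theta>0$ such that $h\ge c>0$ within distance $2\theta$ of the label
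$(z_*,p_*,w_*)$. Then choose $t_1$ with
$2\int_{t_1}^\infty\|\Et\|_{L^\infty}<\theta/4$. Recall that
$\dot J\ge\frac12$. By continuity, if $(z_0,w)$ is close enough to $(z_*,w_*)$,
the characteristic with label $(z_0,p_*+\theta,w)$ satisfies $X>X_*$ and
$P-P_*>\theta/4$ at time $t_1$. Since $\bar E$ is nondecreasing, $X>X_*$ at all
later times. In the same way, the label $p_*-\theta$ gives $X<X_*$. For such
$(z_0,w)$ and $t\ge t_1$ we thus have $|p(t,X_*(t),z_0,w)-p_*|<\theta$. Now
\eqref{mh} bounds $m(t)$ from below.
\end{proof}

\subsection{Convergence to the limit system}
\begin{proof}[Proof of Theorem \ref{thm2}, part (3)]
As in \cite{HPTV}, we match $f$ with solutions of the limit system at large
times. Let $g_T$ solve \eqref{LS} with $g_T(T)=f(T)$. It is a global classical
solution, because its field is bounded by $M/2$. For a label $\zeta$, let
$\Psi(t,\zeta)$ be the characteristic of \eqref{VP}. Let $\Psi_T(t,\zeta)$ be
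the characteristic of $g_T$ that agrees with it at time $T$, and let $X_T$ be
its first component. Put $D(t)=\sup_\zeta|X_T-X|$, which is finite since the
fields are bounded.

We use the weak--strong argument for the sign kernel (compare \cite{Ha}). We
have
\[
\bar E[g_T](t,X_T(\zeta))=\frac12\int
\operatorname{sgn}\big(X_T(\zeta)-X_T(\zeta')\big)f_0(\zeta')\,d\zeta',
\]
and the same formula holds for $\bar E$ with $X$. The two signs agree unless
$|X(\zeta)-X(\zeta')|\le2D$. The two forces therefore differ by at most
$4D\|\rb\|_{L^\infty}$, and
\[
D(t)\le\int_t^T(\sigma-t)\big(12\br\sigma^{-2}D(\sigma)
+C\br\sigma^{-2-N/2}\big)d\sigma .
\]
For $k=N/2$ we have
$\int_t^\infty(\sigma-t)\sigma^{-k-2}d\sigma=t^{-k}/(k(k+1))$, and
$12/(k(k+1))<\frac12$. Hence $D(t)\lesssim t^{-N/2}$ on $[1,T]$. Gronwall's
lemma gives $D\lesssim1$ on $[0,1]$. Integrating the equations for the other
components, we get
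\[
\sup_\zeta|\Psi_T(t,\zeta)-\Psi(t,\zeta)|\lesssim\br t^{-N/2},
\qquad 0\le t\le T .
\]

The differential of $\Psi(t)$ is symplectic and $O(\br t^3)$, so its inverse is
$O(\br t^3)$ as well. Thus $\|\nabla f(t)\|_{L^\infty}\lesssim\br t^3$. Since
$g_T\circ\Psi_T=f_0=f\circ\Psi$, we obtain
\[
\|g_T(t)-f(t)\|_{L^\infty}\lesssim\br t^{3-N/2},\qquad 0\le t\le T,
\]
uniformly in $T$. On bounded time intervals, the functions $g_T$ and their
supports are uniformly bounded, so the fields $\bar E[g_T]$ are uniformly
Lipschitz in $(t,x)$. Along a sequence $T\to\infty$, $g_T$ and $g_T(0)$
converge weak-$*$, and the fields converge locally uniformly. The limit $g$
solves \eqref{LS} and satisfies the same estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0}]
For $d=2$, if $F$ solves \eqref{VP}, then so does
$\lambda^{-1}F(\lambda t,z,v/\lambda)$. Apply Theorems \ref{thm1} and
\ref{thm2} to the datum $F_0=\lambda^{-2}h$.
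\end{proof}

\end{document}
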